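\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cqfd}{\hfill$\diamondsuit$}
\newcommand{\blk}{\medskip\noindent}

\title{\bf Which swing contracts are bang-bang?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study swing options subject to an arbitrary system of firm linear volume constraints. We
determine all the constraint matrices for which a bang-bang optimal control exists, whatever
the payoff process and the integral bounds. Their rows are differences of volumes accumulated
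along a tree which grows with the dates, and they can be recognized in polynomial time. Every
other matrix, even a totally unimodular one, fails in a market with three scenarios. Two
scenarios do not always reveal the failure.

For the matrices of this class, the premium is affine on explicit simplices as a function of
all the cumulative bounds. We also characterize the directions along which it is affine between
integral bounds.
\end{abstract}

\section{Introduction}

A gas or electricity supply agreement lets its holder choose each day how much to buy, within
limits. Besides a daily and an annual limit, it may bound the volume of each month, of a
rolling window, or of the peak periods. Its price is the value of a constrained stochastic
control problem, usually computed by forests of trees~\cite{JRT}, regression~\cite{BE},
quantization~\cite{BBP2} or neural networks~\cite{LPY}. These computations are much lighter
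when the optimal purchase is known to be {\em bang-bang}, that is, always equal to the daily
minimum or to the daily maximum.

The reference result is due to Bardou, Bouthemy and Pag\`es~\cite[Theorem~2]{BBP}. It concerns
one global constraint, on the total volume, and an arbitrary payoff process. A bang-bang optimal
control exists when the two normalized global bounds are integers, and the premium is affine in
these bounds on the triangles of a fixed tiling. This is still the form in which the property
is used (see~\cite{LPY}). Related structure results are known for penalized
contracts~\cite{BE} and for a single storage level~\cite{Sec,MSE}, and make-up clauses are
treated algorithmically in~\cite{EFRV}.

With several constraints and payoffs known in advance, the question is settled by the
Hoffman--Kruskal theorem~\cite{HK}: the relevant matrices are the totally unimodular ones. With
random payoffs this is no longer enough. Kong, Schaefer and Ahmed~\cite{KSA} and Sun, Shylo and
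Schaefer~\cite{SSS} give sufficient conditions for the extensive form of a two-stage or
multistage program to be totally unimodular. Forcier, Gaubert and Lecl\`ere~\cite{FGL} show
that the value functions of multistage linear programs with independent noises are affine on
the cells of a complex which does not depend on the law of the costs.

Our aim is to give a necessary and sufficient condition, valid for all markets at once and
readable on the constraint matrix alone. To our knowledge none was available. The sufficiency
of the condition rests on a classical device, the rounding of all cumulative sums with one
common threshold. It goes back to systematic sampling~\cite{Mad} (see also~\cite{BTV}) and
underlies the Lov\'asz extension and $L^\natural$-convexity~\cite{Lov,Mur}, whose use in
inventory control is well established~\cite{Zip}. The main new point is the converse: {\em no
other system of constraints has the bang-bang property}. The counterexamples we build use
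deterministic bounds and only three scenarios.

\paragraph{The swing contract with several firm constraints}
At each date $k=1,\dots,n$, the holder buys a quantity $q_k\in[q_{\min},q_{\max}]$ and earns
$q_kV_k$, where $V_k$ is the discounted difference between the market price and the strike.
The vector of purchases must satisfy
\[
Q_{\min}\le Aq\le Q_{\max},
\]
where $A$ is an $m\times n$ matrix with integral entries and $Q_{\min},Q_{\max}\in\R^m$. The
contract of~\cite{BBP} corresponds to the single row $(1,\dots,1)$.

The answer is especially simple when each constraint bounds the volume bought on a set of dates
and the total volume is among them. The bang-bang property then holds exactly when the dates can
be split into two classes, so that each constrained set is a run of consecutive dates of one
class or the union of an initial segment of each class (Corollary~\ref{twoclass}). Thus peak,
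off-peak and total limits can be combined. Limits on three rotating tariff classes and on the
total cannot.

\bigskip
Section~\ref{norm} normalizes the contract and Section~\ref{model} describes the model.
Section~\ref{tree} collects its first properties and introduces tree matrices, with a backward
procedure to recognize them. Section~\ref{bang} states the main result (Theorem~\ref{main}),
examines two short contracts, and then gives the proof and its consequences.
Section~\ref{markov} derives the pricing recursion in a Markov framework.

\bigskip\noindent{\sc Notations.} $\bullet$ $(e_k)$ is the canonical basis of $\R^n$. A vector
$a$ is identified with the linear form $x\mapsto a\cdot x$.

$\bullet$ Inequalities and the integer parts $\lfloor\cdot\rfloor$, $\lceil\cdot\rceil$ act
componentwise. $\one$ is the vector of ones and $\one_S$ is the indicator of a set $S$.

\section{Normalization of the contract}\label{norm}

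Write $q=q_{\min}\one+(q_{\max}-q_{\min})q'$. The first term is a swap, whose value involves no
optimization. The second is $q_{\max}-q_{\min}$ times a contract with purchases $q'_k\in[0,1]$
and constraints $l\le Aq'\le u$, where
\[
l=\frac{Q_{\min}-q_{\min}A\one}{q_{\max}-q_{\min}},\qquad
u=\frac{Q_{\max}-q_{\min}A\one}{q_{\max}-q_{\min}}.
\]
Only this normalized contract is considered from now on. A one-sided constraint is obtained by
taking the other bound far enough away.

\section{An abstract model with several firm constraints}\label{model}

A {\em market} is a probability space $(\Omega,\mathcal A,\PP)$ with a filtration
$(\F_k)_{0\le k\le n}$ and an adapted sequence $(V_k)_{1\le k\le n}$ of integrable random
variables. It has $s$ {\em scenarios} if $\Omega$ consists of $s$ points of positive
probability. Fix $A\in\Z^{m\times n}$ and deterministic bounds $l,u\in\R^m$.

\smallskip
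-- An {\em admissible control} is an adapted $[0,1]$-valued sequence $q=(q_k)_{1\le k\le n}$
such that $l\le Aq\le u$ a.s. The bounds are {\em feasible} if there is one.

\smallskip
-- For feasible bounds, the {\em premium} is
\begin{equation}\label{premium}
P(l,u):=\operatorname{ess\,sup}\Big\{\E\Big(\sum_{k=1}^nq_kV_k\,\Big|\,\F_0\Big),\ q
\mbox{ admissible}\Big\}.
\end{equation}
A control which attains it is {\em optimal}. We also set $J(q):=\E\sum_kq_kV_k$.

\smallskip
-- A control is {\em bang-bang} if every $q_k$ is $\{0,1\}$-valued.

\blk We address two questions.

\blk $\bullet$ For which $A$ is there a bang-bang optimal control, in every market and for all
feasible integral bounds?

\blk $\bullet$ When can the premium for fractional bounds be recovered from its values at
integral bounds?

\section{First properties and tree matrices}\label{tree}

\subsection{Basic properties}

\noindent{\bf P1.} {\em For feasible bounds, optimal controls exist, and they are the admissible
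maximizers of $J$.}

\blk{\bf Proof.} The admissible controls form a closed bounded convex subset of
$L^2(\PP;\R^n)$, on which $J$ is continuous by dominated convergence. The sets $\{J\ge c\}$ are
therefore weakly compact, and $J$ has a maximizer $q^*$. Let $q$ be admissible and let
$H\in\F_0$ be the event on which its conditional expected payoff exceeds that of $q^*$. The
control $q\one_H+q^*\one_{H^c}$ is admissible, so $\PP(H)=0$. Hence $q^*$ is optimal and
$\E P(l,u)=\max J$, which also gives the converse.\cqfd

\blk{\bf P2.} {\em The set of feasible bounds is convex and $P$ is concave on it.}

\blk Indeed, a convex combination of admissible controls is admissible for the same combination
of their bounds.

\subsection{Tree matrices and backward elimination}

Choose for each date $k$ a {\em parent} $p(k)\in\{0,\dots,k-1\}$ and a sign
$\varepsilon_k\in\{-1,1\}$. The associated {\em cumulative volumes} are the linear forms
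\begin{equation}\label{Y}
Y_0:=0,\qquad Y_k:=Y_{p(k)}+\varepsilon_ke_k,\quad k=1,\dots,n.
\end{equation}
The form $Y_k$ involves only the dates up to $k$, and its $k$-th coefficient is
$\varepsilon_k$. In particular $Y_0,\dots,Y_n$ are affinely independent.

\begin{Def}
$A$ is a {\em tree matrix} if the parents and the signs can be chosen so that every row of $A$
has the form $Y_j-Y_i$, $0\le i,j\le n$.
\end{Def}

With $p(k)=k-1$ and $\varepsilon_k=1$, the $Y_k$ are the usual cumulative purchases. So any
family of constraints on sets of consecutive dates gives a tree matrix. The property is
unaffected by changing the sign of a column, but it does depend on the order of the columns.

It can be tested by Fourier--Motzkin elimination, carried out backward in time. Let $R_n$
consist of $0$, the rows of $A$, the vectors $e_1,\dots,e_n$, and their opposites. For
$k=n,\dots,1$, set
\begin{equation}\label{elim}
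R_{k-1}:=\{a\in R_k:\ a_k=0\}\cup\{a-a':\ a,a'\in R_k,\ a_k=a'_k=1\}.
\end{equation}
Each $R_k$ is symmetric and contains $e_1,\dots,e_k$, and its elements vanish beyond the $k$-th
coordinate. Call the date $k$ {\em critical} if some $a\in R_k$ has $|a_k|\ge2$.

\begin{Pro}\label{test}
$A$ is a tree matrix if and only if no date is critical. In that case
\begin{equation}\label{incl}
R_k\subset\{Y_j-Y_i:\ 0\le i,j\le k\},\qquad k=0,\dots,n.
\end{equation}
\end{Pro}

This is a coordinate counterpart of Ziegler's theorem that supersolvable binary matroids without
a Fano plane are graphic~\cite{Zie}. We give a direct proof.

\blk{\bf Proof.} Let $A$ be a tree matrix, so that (\ref{incl}) holds for $k=n$. If it holds for
$k$, then $k$ is not critical, and the elements of $R_k$ with $a_k=1$ have the form
$\varepsilon_k(Y_k-Y_i)$ with $i<k$. Hence it holds for $k-1$.

Conversely, assume that no date is critical. We have $R_0=\{0\}$. Suppose that
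$Y_0,\dots,Y_{k-1}$ have been built and satisfy (\ref{incl}) at rank $k-1$. Set
$C:=\{a-e_k:\ a\in R_k,\ a_k=1\}$. Then $0\in C$ and $C-C\subset R_{k-1}$. Every nonzero
element of $C$ is thus $Y_j-Y_i$ for a unique pair $(i,j)$ with $i\ne j$ and $i,j<k$.

By affine independence, $(Y_j-Y_i)-(Y_{j'}-Y_{i'})$ can lie in $R_{k-1}$ only if $i=i'$ or
$j=j'$. So any two of our pairs agree in one coordinate. It follows that they all agree in the
same coordinate: if $(i,j)$ and $(i,j')$ occur with $j\neq j'$, any other pair must begin with
$i$. Hence there is $p<k$ such that
\[
C\subset\{Y_p-Y_i:\ i<k\}\qquad\mbox{or}\qquad C\subset\{Y_i-Y_p:\ i<k\}.
\]
Put $p(k)=p$, with $\varepsilon_k=1$ in the first case and $\varepsilon_k=-1$ in the second.
Every $a\in R_k$ with $a_k=1$ then equals $\varepsilon_k(Y_k-Y_i)$ for some $i<k$. The other
elements of $R_k$ are opposites of these or belong to $R_{k-1}$. This proves (\ref{incl}) at
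rank $k$.\cqfd

\blk{\bf Remark.} By (\ref{incl}), one may stop with a negative answer as soon as some $R_k$ has
more than $n(n+1)+1$ elements. The test therefore runs in polynomial time, and it produces the
tree when there is one.

\section{Bang-bang optimal controls and affine premium}\label{bang}

\subsection{The main result}

The {\em Kuhn simplices} of $\R^d$ are the sets
\[
z+\{f\in\R^d:\ 1\ge f_{\sigma(1)}\ge\dots\ge f_{\sigma(d)}\ge0\},
\]
where $z\in\Z^d$ and $\sigma$ is a permutation. They tile $\R^d$.

\begin{Thm}\label{main}
Let $A\in\Z^{m\times n}$.

\blk $(a)$ {\sc The optimal control.} The following statements are equivalent.
\begin{enumerate}
\item[$(i)$] $A$ is a tree matrix.
\item[$(ii)$] In every market and for all feasible bounds $l,u\in\Z^m$, there is a bang-bang
optimal control.
\item[$(iii)$] In every market with three scenarios and for all feasible bounds $l\in\Z^m$,
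$u=l+\one$, there is a bang-bang optimal control.
\end{enumerate}
In $(iii)$, three scenarios cannot be replaced by two, even if all integral bounds are allowed.

\blk $(b)$ {\sc The premium.} Let $A$ be a tree matrix with cumulative volumes $(Y_k)$, and fix
$l,u\in\Z^m$. Add the constraints $L_k\le Y_k(q)\le U_k$, $k=1,\dots,n$, with real bounds
$\beta=(L,U)\in\R^{2n}$. Let $D$ be the set of feasible $\beta$ and $P(\beta)$ the premium. In
every market, for $\beta\in D$, the points $\lfloor\beta+\theta\one\rfloor$, $\theta\in[0,1)$,
belong to $D$ and
\begin{equation}\label{lovasz}
P(\beta)=\int_0^1P\big(\lfloor\beta+\theta\one\rfloor\big)\,d\theta\qquad a.s.
\end{equation}
The set $D$ is a union of faces of Kuhn simplices. The premium is concave and continuous on $D$,
and affine on each of these faces.
\end{Thm}

Take $p(k)=k-1$ and $\varepsilon_k=1$, and let only $(L_n,U_n)$ vary. The Kuhn simplices of the
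plane are the triangles $T^\pm_{ij}$ of~\cite{BBP}, and we recover the piecewise affinity and
the $0$--$1$ principle of~\cite[Theorem~2]{BBP}. The complements given there for nonnegative
payoffs are not revisited here.

Note that $(a)$ is a statement about the matrix. A particular contract built on another matrix
may be bang-bang, for instance because some of its bounds are never reached.

Before the proof, we look at two short contracts. They display the two ways in which the
property can fail for a totally unimodular matrix.

\subsection{The three period and five period options}

\begin{Pro}\label{three}
Let $n=3$, with the constraints
\[
q_1+q_3\le1,\qquad q_2+q_3\le1,\qquad q_1+q_2+q_3\ge1.
\]
Let $\F_2$ be trivial, $V_1=V_2=0$, and $V_3=\pm1$ with probability $1/2$. The premium is $1/4$,
whereas no bang-bang control earns more than $0$.
\end{Pro}

\noindent{\bf Proof.} Given $q_1$ and $q_2$, the last purchase ranges over
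$[(1-q_1-q_2)^+,\,1-q_1\vee q_2]$. The best expected payoff is
\[
\tfrac12\big(1-q_1\vee q_2-(1-q_1-q_2)^+\big)=\tfrac12\min(q_1\wedge q_2,\,1-q_1\vee q_2).
\]
It is maximal at $q_1=q_2=1/2$ and it vanishes on $\{0,1\}^2$.\cqfd

\blk This matrix is totally unimodular, since its rows are intervals for the order $1,3,2$. Yet
the restriction to bang-bang controls loses the whole premium.

\begin{Pro}\label{five}
Let $n=5$ and let $A$ have the rows $r_1=e_1+e_4$, $r_2=e_2+e_5$ and $t=e_1+\dots+e_5$. Then $A$
is not a tree matrix. However, in every market with at most two scenarios and for all feasible
integral bounds, there is a bang-bang optimal control.
\end{Pro}

\noindent{\bf Proof.} The set $R_4$ contains $e_4$, $e_1+e_4$, $e_1+e_3+e_4$ and
$e_1+e_2+e_3+e_4$. So $R_3$ contains $e_3$, $e_1+e_3$, $e_2+e_3$ and $e_1+e_2+e_3$. Then
$e_2\pm e_1\in R_2$ and $2e_1\in R_1$, and the first date is critical.

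With two scenarios, the problem is a linear program with six rows $r_1',r_2',t'$ and
$r_1'',r_2'',t''$. It has one variable for each date at which the scenarios are not yet
distinguished, and two for each later date. View the rows as the arcs of a directed tree: $t'$
is followed by $t''$, the arcs $r'_1,r'_2$ enter the tail of $t'$, and the arcs $r''_1,r''_2$
leave the head of $t''$. The support of every column is one of
\[
\{t'\},\quad\{t''\},\quad\{t',t''\},\quad\{r_i',t'\},\quad\{t'',r_i''\},\quad
\{r_i',t',t'',r_i''\},
\]
and each of these is a directed path. A matrix whose columns are the incidence vectors of
directed paths in a directed tree is totally unimodular~\cite[Section~19.3]{Sch}. For a totally
unimodular matrix and integral bounds, the feasible polytope has integral vertices~\cite{HK}.
The case of one scenario is included, as the case where the two are never distinguished.\cqfd

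\blk Proposition~\ref{five} proves the last sentence of Theorem~\ref{main}$(a)$.

\subsection{Proof of Theorem~\ref{main}: tree matrices}\label{suff}

Let $A$ be a tree matrix. For $\theta\in[0,1)$ and $x\in[0,1]^n$, define $x^\theta$ by
\begin{equation}\label{round}
x^\theta_k:=\varepsilon_k\big(\lfloor Y_k(x)+\theta\rfloor-
\lfloor Y_{p(k)}(x)+\theta\rfloor\big).
\end{equation}
It depends only on $x_1,\dots,x_k$, and $Y_k(x^\theta)=\lfloor Y_k(x)+\theta\rfloor$ by
induction on $k$. For real $s$ and $t$, the integer
$\lfloor s+\theta\rfloor-\lfloor t+\theta\rfloor$ is at distance less than $1$ from $s-t$, and
$\int_0^1\lfloor s+\theta\rfloor d\theta=s$. Since the rows of $A$ and the $e_k$ all have the
form $Y_j-Y_i$, we get
\begin{equation}\label{lossless}
x^\theta\in\{0,1\}^n,\qquad\lfloor Ax\rfloor\le Ax^\theta\le\lceil Ax\rceil,\qquad
\int_0^1x^\theta d\theta=x.
\end{equation}

\blk\fbox{$(i)\Rightarrow(ii)$} Let $q$ be optimal. By (\ref{lossless}), each $q^\theta$ is an
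admissible bang-bang control, and $\int_0^1J(q^\theta)d\theta=J(q)$ by Fubini's theorem. As
$J(q^\theta)\le J(q)$ for every $\theta$, {\bf P1} shows that $q^\theta$ is optimal for almost
every $\theta$.

\blk\fbox{$(b)$} Let $q$ be optimal for $\beta\in D$, and put
$\beta^\theta:=\lfloor\beta+\theta\one\rfloor$. The map $s\mapsto\lfloor s+\theta\rfloor$ is
nondecreasing, so $q^\theta$ is admissible for $\beta^\theta$. Thus $\beta^\theta\in D$ and
\[
\E P(\beta)=\int_0^1J(q^\theta)\,d\theta\le\int_0^1\E P(\beta^\theta)\,d\theta.
\]
The map $\theta\mapsto\beta^\theta$ takes finitely many values and its mean is $\beta$. By
{\bf P2}, $P(\beta)\ge\int_0^1P(\beta^\theta)d\theta$ a.s. Together these inequalities give
(\ref{lovasz}).

Now let $\beta=z+f$ lie in a Kuhn simplex $K$. The $i$-th coordinate of $\beta^\theta-z$ is
$\one_{\{f_i\ge1-\theta\}}$. So $\beta^\theta$ is a vertex of $K$, and the measure of the set of
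$\theta$ giving a vertex is the corresponding barycentric coordinate of $\beta$. Since $D$ is
convex, $D\cap K$ is the face spanned by the vertices of $K$ which lie in $D$. On this face,
(\ref{lovasz}) is the affine interpolation of the values at the vertices. It defines a
continuous version of $P$ on $D$, which is a.s.\ concave by {\bf P2}.\cqfd

\subsection{Proof of Theorem~\ref{main}: the other matrices}\label{nec}

The implication $(ii)\Rightarrow(iii)$ is trivial, so it remains to build a counterexample to
$(iii)$ when some date is critical. After the last critical date the constraints have a tree
structure. We shall regard them as the arcs of a graph, each labelled by the coefficient of the
critical purchase. The construction rests on a lemma about such graphs. The language of gains
and switching is that of~\cite{Zas}.

\paragraph{Gain graphs}
A {\em graph} has a finite set $W$ of integers as vertices, and a finite set of arcs $(i,j,g)$
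from $i$ to $j$ with {\em gain} $g\in\Z$. Together with $(i,j,g)$ it contains the reverse arc
$(j,i,-g)$. Loops and parallel arcs are allowed. The smallest vertex is the {\em root}. The
graph is {\em grounded} if every other vertex is adjacent to a smaller one.

A {\em walk} is a sequence of arcs $\alpha_h=(v_{h-1},v_h,g_h)$, $h=1,\dots,r$. Its gain is
$\sum_hg_h$ and its {\em interior} vertices are $v_1,\dots,v_{r-1}$.

\smallskip
-- It is a {\em cycle} if $v_0=v_r$ and $v_1,\dots,v_r$ are distinct.

\smallskip
-- It is {\em separated} if, between any two interior occurrences of the same vertex, it visits
a smaller vertex.

\smallskip
-- It is {\em tame} if it is closed and separated, and its interior vertices are all larger
than $v_0$.

\smallskip
Let $\xi\in(0,1)$ and let $y^1,y^2,y^3:W\to\R$ be three functions, indexed by scenarios. The
{\em value} of an arc $\alpha=(i,j,g)$ in scenario $s$ is
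\[
y^s(\alpha):=y^s_j-y^s_i+g\xi.
\]
Write $s\sim_vs'$ if $y^s$ and $y^{s'}$ coincide at all the vertices not larger than $v$. We
call $(\xi,y^1,y^2,y^3)$ a {\em witness} if the following two conditions hold.
\begin{enumerate}
\item[(W1)] The three functions coincide at the root. For each arc, its three values lie in a
common interval of length one with integral endpoints.
\item[(W2)] There are a closed walk $\alpha_1,\dots,\alpha_r$ of nonzero gain and scenarios
$s_1,\dots,s_r$ such that $y^{s_h}(\alpha_h)\in\Z$ and $s_h\sim_{v_h}s_{h+1}$ for every $h$,
where $s_{r+1}:=s_1$.
\end{enumerate}

\begin{Lemma}\label{key}
A grounded graph containing a tame walk whose gain has modulus at least $2$ admits a witness.
\end{Lemma}

\noindent{\bf Proof.} We use induction on the number of vertices. Let $T$ be the given tame
walk.

To {\em switch} by $\varphi:W\to\Z$ is to replace each arc $(i,j,g)$ by
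$(i,j,g+\varphi_j-\varphi_i)$. The gains of closed walks do not change. Neither do the values of
the arcs and the relations $\sim_v$, if each $y^s$ is replaced by $y^s-\xi\varphi$. We may
therefore switch freely. A subgraph in which all closed walks have gain $0$ can be switched so
that all its arcs have gain $0$: use a spanning forest.

\blk{\em Step 1: Cycles.} Suppose that a cycle has gain $g$ with $|g|\ge2$. Take $\xi=1/|g|$,
and choose $y^1=y^2=y^3$ so that all the arcs of the cycle but the last have value $0$. The last
one has value $g\xi=\pm1$, and we have a witness. This covers the case of a single vertex.

From now on every cycle has gain $0$ or $\pm1$. Then $T$ is not a loop and, being tame, contains
none. The value of a loop does not depend on the scenario, so loops do not affect (W1). We
delete them.

\blk{\em Step 2: The last unbalanced vertex.} Let $w$ be the largest vertex such that the
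subgraph induced by $\{v\ge w\}$ contains a closed walk of nonzero gain. Switch so that all the
arcs between vertices larger than $w$ have gain $0$. Splitting that walk at its visits to $w$,
we find a connected component $B$ of the subgraph induced by $\{v>w\}$ such that the arcs from
$w$ to $B$ carry two different gains.

Let $N$ be the set of vertices outside $B$ which are adjacent to $B$. Its largest element is
$w$. For $v,v'\in N$, a {\em passage} $[v,g;v',g']$ consists of an arc of gain $g$ from $v$ to
$B$, a path in $B$, and the reverse of an arc of gain $g'$ from $v'$ to $B$. Its gain is $g-g'$.

A passage from $v$ to itself is a cycle. Hence the gains of the arcs from $v\in N$ to $B$ take
either one value or two consecutive values. We call $v$ {\em simple} or {\em double}
accordingly. The vertex $w$ is double, and we switch at $w$ so that its two gains are $0$ and
$1$.

In the first two cases below, $\xi=1/2$ and the $y^s$ take values in $\frac12\Z$. Any two of
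them differ by $\pm\frac12\one_S$, for a set $S$ which does not contain the root. The three
values of an arc then lie in $\frac12\Z$, at mutual distances at most $1/2$, so (W1) holds.
Moreover each $y^s$ equals a constant $y^s_B$ on $B$. The arcs inside $B$ thus have value $0$,
and an arc of gain $g$ from $v$ to $B$ has value $y^s_B-y^s_v+g/2$.

\blk\fbox{$N=\{w,i\}$ and $i$ is double:} Switch at $i$ so that its gains to $B$ are $0$ and
$1$. Set
\[
y^1=\tfrac12\one_{B\cup\{w\}},\qquad y^2=y^3=\tfrac12\one_{\{w\}}.
\]
Follow $[i,1;w,0]$ in scenario $1$, then $[w,1;i,0]$ in scenario $2$. This closed walk has gain
$2$. The four arcs towards $B$ which it uses have values $1,0,0,0$. The scenario changes only at
$w$ and at $i<w$, and $1\sim_w2$. So (W2) holds.

\blk\fbox{$N$ has at least three elements:} Since the graph is grounded, the vertices smaller
than $w$ induce a connected subgraph, and $w$ is adjacent to it. So there is a path $\Gamma$
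from $w$ to some $b\in N\setminus\{w\}$ whose interior vertices are smaller than $w$ and lie
outside $N$. Choose $c\in N\setminus\{w,b\}$. It is not on $\Gamma$.

Switch at the vertices of $\Gamma$ other than $w$ so that the arcs of $\Gamma$ have gain $0$.
Switch at $c$ so that some arc from $c$ to $B$ has gain $0$. Let $\delta$ be the gain of an arc
from $b$ to $B$. Closing $\Gamma$ with $[b,\delta;w,0]$ or with $[b,\delta;w,1]$ gives cycles of
gains $\delta$ and $\delta-1$. Hence $\delta\in\{0,1\}$. Put $\delta':=1-\delta$ and
\[
y^1=\tfrac{\delta'}2\one_{B\cup\{c\}},\qquad y^2=y^1+\tfrac12\one_{\{w\}},\qquad
y^3=y^2+\tfrac12\one_B.
\]
Consider the closed walk made of the following four pieces.
\[
\begin{array}{c|c|c|l}
\mbox{piece}&\mbox{scenario}&\mbox{gain}&\mbox{values}\\\hline
\Gamma&1&0&0\mbox{ on every arc}\\
{[b,\delta;w,\delta']}&3&\delta-\delta'&
 1\mbox{ from $b$ to $B$},\ \ \delta'\mbox{ from $w$ to $B$}\\
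{[w,\delta;c,0]}&2&\delta&0\mbox{ from $w$ to $B$},\ \ 0\mbox{ from $c$ to $B$}\\
{[c,0;w,\delta']}&1&-\delta'&0\mbox{ from $c$ to $B$},\ \ \delta'\mbox{ from $w$ to $B$}
\end{array}
\]
All the values are integers, and the total gain is $2(\delta-\delta')=\pm2$. The scenario
changes at $b$, $w$ and $c$. We have $1\sim_b3$ and $2\sim_c1$ because $b,c<w$, and $3\sim_w2$
because the vertices of $B$ are larger than $w$. So (W2) holds.

\blk\fbox{$N=\{w\}$, or $N=\{w,i\}$ and $i$ is simple:} Here we remove $B$ and apply the
induction hypothesis. If $N=\{w,i\}$, first switch at $i$ so that its arcs to $B$ have gain $0$.
Let $G^*$ be the graph obtained by deleting $B$ and, if $N=\{w,i\}$, adding the arcs $(w,i,0)$,
$(w,i,1)$ and their reverses. It is grounded, since no vertex outside $B$ had a smaller
neighbour in $B$.

We claim that $G^*$ has a tame walk with the same gain as $T$. The base point $v_0$ of $T$ is
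not in $B$. Otherwise all the vertices of $T$ would be larger than $w$, and its gain would be
$0$. Each maximal stay of $T$ in $B$ is therefore an excursion from some $v\in N$ to some
$v'\in N$. If $v=v'$, the walk returns to $v$ through larger vertices only. By tameness this
excursion is the whole of $T$, whose gain is then $0$ or $\pm1$, a contradiction. So each
excursion joins $w$ and $i$, and we replace it by the new arc with the same endpoints and gain.

The resulting walk is still tame. Indeed, suppose that two occurrences of a vertex $v\notin B$
were separated by a smaller vertex of $B$. Then $v>w$, and the excursion through that vertex
lies between the two occurrences. So does its endpoint $w$, which still separates them.

By induction $G^*$ has a witness. Put $t:=i$ if $N=\{w,i\}$ and $t:=w$ otherwise, and extend
each $y^s$ by the constant $y^s_t$ on $B$. As $t$ is smaller than the vertices of $B$, the
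relations $\sim_v$, $v\notin B$, are unchanged. The arcs inside $B$, and those between $i$ and
$B$, have value $0$. An arc of gain $g$ from $w$ to $B$ has the same values as $(w,i,g)$ if
$t=i$, and has the constant value $g\xi$ if $t=w$. So (W1) holds. For (W2), replace each use of
a new arc $(w,i,g)$, or of its reverse, by the passage $[w,g;i,0]$, or its reverse, in the same
scenario.\cqfd

\paragraph{Construction of the market}
Assume that $A$ is not a tree matrix. By Proposition~\ref{test} there is a critical date. Let
$\kappa$ be the largest one.

\blk{\em Step 1: The graph.} The steps $k>\kappa$ of (\ref{elim}) commute with the deletion of
the first $\kappa$ coordinates. So the columns $\kappa+1,\dots,n$ of $A$ form a matrix without
critical date. Proposition~\ref{test} provides forms
\[
Y_\kappa=0,\qquad Y_k=Y_{p(k)}+\varepsilon_ke_k\quad(\kappa\le p(k)<k\le n)
\]
such that every $a\in R_n$ satisfies
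\begin{equation}\label{rep}
a\equiv Y_j-Y_i+ge_\kappa
\end{equation}
for some $i,j\in\{\kappa,\dots,n\}$. Here $g=a_\kappa$, and $\equiv$ denotes equality of the
coordinates $\kappa,\dots,n$. Say that an arc or a walk from $i$ to $j$ with gain $g$
{\em represents} $a$ if (\ref{rep}) holds. Let $G$ be the graph on $\{\kappa,\dots,n\}$ formed
by all the arcs which represent an element of $R_n$. It contains the arcs $(p(k),k,0)$, so it is
grounded.

\blk{\em Step 2: The tame walk.} We claim that, for $\kappa\le k\le n$, every $a\in R_k$ is
represented either by a tame walk, or by a separated walk whose endpoints are distinct and at
most $k$ and whose interior vertices are larger than $k$.

For $k=n$ a single arc will do. Assume the claim for some $k>\kappa$. If $a\in R_k$ and $a_k=0$,
its walk is tame or does not have $k$ as an endpoint, so it also serves at rank $k-1$. Now let
$a,a'\in R_k$ with $a_k=a'_k=1$. Reversing their walks if necessary, we represent
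$\varepsilon_ka$ and $\varepsilon_ka'$ by walks ending at $k$ and starting at some $i<k$ and
$j<k$ respectively. The first walk followed by the reverse of the second goes from $i$ to $j$
and represents $\varepsilon_k(a-a')$. It visits $k$ once, and its other interior vertices are
larger than $k$. It is therefore separated, and it is tame if $i=j$. This walk or its reverse
represents $a-a'$, and the claim follows.

For $k=\kappa$, only tame walks are possible. Since $\kappa$ is critical, one of them has a gain
of modulus at least $2$. By Lemma~\ref{key}, $G$ has a witness $(\xi,y^1,y^2,y^3)$.

\blk{\em Step 3: The bounds.} Let $\Omega=\{1,2,3\}$, with the uniform probability. Let $\F_k$
be trivial for $k\le\kappa$, and generated by the classes of $\sim_k$ for $k>\kappa$. Define an
adapted process by
\[
x_k(s):=0\quad(k<\kappa),\qquad x_\kappa(s):=\xi,\qquad
x_k(s):=\varepsilon_k\big(y^s_k-y^s_{p(k)}\big)\quad(k>\kappa).
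\]
Then $Y_k(x(s))=y^s_k-y^s_\kappa$, so $a\cdot x(s)=y^s(\alpha)$ whenever the arc $\alpha$
represents $a$. Apply (W1) to the arcs representing the $e_k$. We obtain $z\in\Z^n$, with
$z_k=0$ for $k\le\kappa$, such that $q:=x-z$ is $[0,1]^n$-valued. Apply it to the arcs
representing the rows of $A$. We obtain $l\in\Z^m$ such that $l\le Aq\le l+\one$ in all three
scenarios. Thus $q$ is admissible for the bounds $(l,l+\one)$, and $q_\kappa=\xi$.

\blk{\em Step 4: The payoffs.} Let $\alpha_h=(v_{h-1},v_h,g_h)$ and $s_h$ be given by (W2), and
let $a^h\in R_n$ be represented by $\alpha_h$. The number $a^h\cdot q(s_h)$ is an integer. Up to
sign, $a^h$ is zero, a row of $A$ or a basis vector, and the last two are constrained to an
interval of length one with integral endpoints. Hence there is a sign $\eta_h$ such that $q$
maximizes $q'\mapsto\eta_h\,a^h\cdot q'(s_h)$ among admissible controls. Set
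\[
\Lambda(q'):=\sum_h\eta_h\,a^h\cdot q'(s_h)-\sum_{k<\kappa}q'_k.
\]
This linear form can be written $\E\sum_kq'_kZ_k$ for some random variables $Z_k$. With the
payoffs $V_k:=\E(Z_k\,|\,\F_k)$, we have $J=\Lambda$ on adapted processes.

The control $q$ maximizes every term of $\Lambda$ separately, so any optimal control $q'$ does
too. The adapted process $\Delta:=q'-q$ therefore vanishes before $\kappa$ and satisfies
$a^h\cdot\Delta(s_h)=0$ for all $h$. Summing and using (\ref{rep}),
\[
0=\sum_h\Big(Y_{v_h}(\Delta(s_h))-Y_{v_{h-1}}(\Delta(s_h))\Big)+\Delta_\kappa\sum_hg_h.
\]
The variable $Y_{v_h}(\Delta)$ is $\F_{v_h}$-measurable and $s_h\sim_{v_h}s_{h+1}$. So
$Y_{v_h}(\Delta(s_h))=Y_{v_h}(\Delta(s_{h+1}))$, and the first sum telescopes to $0$. Since
$\sum_hg_h\ne0$, we get $\Delta_\kappa=0$.

Thus {\em every optimal control buys the quantity $\xi\in(0,1)$ at date $\kappa$}. Statement
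$(iii)$ fails, and Theorem~\ref{main} is proved.\cqfd

\subsection{Application and additional results}

\noindent{\sc Application.} Most contracts bound the volumes bought on certain sets of dates,
including the set of all dates. The criterion then needs no computation.

\begin{Cor}\label{twoclass}
Let the rows of $A$ be the indicators of sets of dates, one of which is $\{1,\dots,n\}$. Then
Theorem~\ref{main}$(a)(ii)$ holds if and only if the dates can be split into two classes $D^+$
and $D^-$, one possibly empty, so that each of these sets is

\smallskip
-- a set of consecutive elements of $D^+$, or of $D^-$, or

\smallskip
-- the union of an initial segment of $D^+$ and an initial segment of $D^-$.
\end{Cor}

\noindent{\bf Proof.} Let $A$ be a tree matrix, and consider the tree with edges $\{p(k),k\}$.
The form $Y_j-Y_i$ involves date $k$ exactly when $\{p(k),k\}$ lies on the path from $i$ to $j$.
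Because of the row of ones, the tree is itself a path. The vertex $0$ cuts it into two branches
$D^+$ and $D^-$, along which the dates increase. Its subpaths give the sets in the statement.

Conversely, let $p(k)$ be the predecessor of $k$ in its class, or $0$ if there is none, and let
$\varepsilon_k=\pm1$ on $D^\pm$. The indicators of the listed sets are then differences of
cumulative volumes.\cqfd

\blk Peak, off-peak and total limits therefore always leave a bang-bang optimum, however the two
kinds of dates are interleaved. Now bound the total and each of the three classes of dates
modulo $3$, with $n\ge5$. Deleting the last columns of a tree matrix leaves a tree matrix,
because $Y_k$ reduces to $Y_{p(k)}$ when $k$ is deleted. Here the first five columns contain the
rows of Proposition~\ref{five}, so the property fails.

\bigskip\noindent{\sc Directions of affinity.} The same criterion tells exactly which moves of
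the bounds can be priced by interpolation.

\begin{Cor}\label{direction}
Let $A$ be a tree matrix and $d\in\Z^m$. The following statements are equivalent.
\begin{enumerate}
\item[$(i)$] The matrix $(d\ A)$, with $d$ as the column of an additional first date, is a tree
matrix.
\item[$(ii)$] In every market, for all $l,u\in\Z^m$ and $t\in(0,1)$ such that $(l+td,u+td)$ is
feasible, the bounds $(l,u)$ and $(l+d,u+d)$ are feasible and
\[
P(l+td,u+td)=(1-t)P(l,u)+tP(l+d,u+d)\qquad a.s.
\]
\end{enumerate}
\end{Cor}

\noindent{\bf Proof.} Statement $(i)$ means that $\widehat A:=(-d\ \ A)$ is a tree matrix. For a
constant $t\in[0,1]$, the control $(t,q)$ is admissible for $\widehat A$ and $(l,u)$ if and only
if $q$ is admissible for $A$ and $(l+td,u+td)$.

Assume $(i)$, and apply (\ref{round}) to $(t,q)$ with $q$ optimal. The first coordinate of the
rounded control is deterministic. It equals $1$ for a set of $\theta$ of measure $t$, and $0$
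otherwise. The argument which gave (\ref{lovasz}) now gives $(ii)$.

Assume that $(i)$ fails. Since $A$ is a tree matrix, the only critical date of $\widehat A$ is
the first. Section~\ref{nec} provides integral bounds and a market in which the first payoff is
a constant $v$, the first purchase is deterministic, and its only optimal value is
$\xi\in(0,1)$. So $\xi$ is the unique maximizer of $t\mapsto vt+P(l+td,u+td)$ over the feasible
$t\in[0,1]$. This contradicts $(ii)$ at $t=\xi$.\cqfd

\blk For the contract of~\cite{BBP}, write the lower and the upper global bound on two separate
rows. Then $(i)$ holds if and only if $d_1$, $d_2$ and $d_1-d_2$ belong to $\{-1,0,1\}$. These
are precisely the directions of the edges of the triangles $T^\pm_{ij}$.

The corollary also shows that Theorem~\ref{main}$(b)$ does not extend to all the bounds. Take
$n=3$, the rows $e_3$, $e_2+e_3$, $e_1+e_2+e_3$, and $d=(1,0,0)$. Give the additional date the
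index $0$. The elimination produces $e_2$, $e_2-e_0$, $e_1+e_2$ and $e_1+e_2-e_0$, then
$e_1\pm e_0$, then $2e_0$. So interpolation in the bounds on $q_3$ can fail, although every
constraint bears on consecutive dates.

\bigskip\noindent{\sc Online rounding.} Call {\em lossless online rounding} for $A$ a random map
$x\mapsto x^\theta$ on $[0,1]^n$ which satisfies (\ref{lossless}), the integral being taken over
the randomness $\theta$, and such that $x^\theta_k$ depends only on $\theta$ and
$x_1,\dots,x_k$. Such schemes are known to exist for one cardinality constraint and not for
bipartite matchings (see~\cite{BNW,NSW}).

\begin{Cor}
A lossless online rounding for $A$ exists if and only if $A$ is a tree matrix.
\end{Cor}

\noindent{\bf Proof.} For a tree matrix, use (\ref{round}). Conversely, applying such a map to
an optimal control as in Section~\ref{suff} gives Theorem~\ref{main}$(a)(iii)$.\cqfd

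\section{Computing the premium in a Markov framework}\label{markov}

Let $A$ be a tree matrix and let $(l,u)$ be feasible and integral. Suppose that $V_k=v_k(X_k)$,
where $(X_k)$ is an $(\F_k)$-Markov chain with transition $\Theta_k$ from date $k$ to date
$k+1$. Let $I_k$ be the set of $i\in\{1,\dots,k\}$ such that, for some $j>k$, either $i=p(j)$ or
$\pm(Y_j-Y_i)$ is a row of $A$. Past purchases affect the later constraints only through
$(Y_i(q))_{i\in I_k}$, and this vector is integral for a bang-bang control.

For $z\in\Z^{I_{k-1}}$ and $x\in\{0,1\}$, put $z_0:=0$ and $z_k:=z_{p(k)}+\varepsilon_kx$. Let
$C_k(z)$ be the set of those $x$ for which $z_k$ satisfies the constraints on $Y_k-Y_i$, $i<k$.
Let $\chi_k(z,x)$ be the resulting vector indexed by $I_k$. Dynamic programming over bang-bang
controls reads $\pi_{n+1}\equiv0$ and
\[
\pi_k(z,\cdot)=\max_{x\in C_k(z)}\Big(x\,v_k+\Theta_k\,\pi_{k+1}\big(\chi_k(z,x),\cdot\big)\Big),
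\qquad k=n,\dots,1,
\]
with $\max\emptyset=-\infty$. By Theorem~\ref{main}$(a)$, this recursion gives the exact
premium: $P(l,u)=\E(\pi_1(X_1)\,|\,\F_0)$, where no argument $z$ is needed since $I_0$ is empty.

With peak, off-peak and total limits, $I_k$ has at most two elements, so there are at most
$(k+1)^2$ volume states after date $k$. Fractional cumulative bounds require at most $2n+1$ such
computations, by (\ref{lovasz}). The chain $(X_k)$ can then be discretized in the usual ways,
for instance by quantization~\cite{BBP2}. When $A$ is not a tree matrix, a recursion restricted
to bang-bang controls gives only a lower bound, which may miss the whole premium
(Proposition~\ref{three}).

\end{document}
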